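# On attractor charges for the quintic threefold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct slope stable vector bundles with prescribed Chern character, up to a multiple, on every smooth quintic threefold. The only hypothesis is the discriminant bound predicted by Douglas, Reinbacher and Yau; the third Chern character is arbitrary. This proves their conjecture for the quintic up to multiples. We then use the exact periods of the mirror family to treat attractor points in the whole stringy Kähler moduli space: up to monodromy, every attractor charge is proportional to the Chern character of a stable sheaf. The same holds for every charge that is not orthogonal to a conifold class.

## 1. Introduction

Which classes on a Calabi–Yau threefold are Chern characters of stable objects? Necessary conditions come from Bogomolov–Gieseker type inequalities. For the quintic, such inequalities are proved by Li [Li19], who uses them to construct Bridgeland stability conditions, and they are sharpened in [Xu]. Stability conditions are now known on all smooth projective varieties [Li26] and at the Gepner point of the quintic [ALT, OAI].

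A sufficient condition is predicted by the attractor mechanism. Moore [Moo] conjectures that a charge with a regular attractor point is carried by a stable BPS state. Douglas, Reinbacher and Yau [DRY, Conjecture 1.1] make this explicit for the classical central charge. They predict a stable reflexive sheaf whenever the normalised discriminant exceeds $c_2(X)/24$ and $\mathrm{ch}_3$ satisfies a certain bound. Evidence includes the results on elliptic threefolds in [AC1, AC2], the constructions in [WY], and the numerical study of the quintic in [DGR].

Let $X\subset\mathbf P^4_{\mathbb C}$ be a smooth quintic with hyperplane class $H$, and let $K=H^{\rm even}(X,\mathbb Q)=\mathbb Q[H]/(H^4)$. For $v=r+cH+eH^2+fH^3$ with $r\neq0$, put
$$\mu(v)=\frac cr,\qquad \delta(v)=\frac{c^2-2re}{2r^2}.$$
As $c_2(X)=10H^2$, the discriminant condition of [DRY] reads $\delta(v)>\frac5{12}$.

**Theorem 1.1** (Theorem 5.3). *Let $v\in K$ satisfy $r>0$ and $\delta(v)\ge\frac5{12}$. For every sufficiently divisible positive integer $N$, there is a slope stable vector bundle on $X$ with Chern character $Nv$. When $\mu(v)\in\mathbb Z$, it is enough that $\delta(v)>0$.*

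Thus [DRY, Conjecture 1.1] holds on the quintic after rescaling the charge, with locally free sheaves and with no condition on $\mathrm{ch}_3$. Large rescalings are the regime in which the supergravity argument of [DRY, §1] applies. The theorem also shows that there is no scale invariant bound on $\mathrm{ch}_3$ of the kind considered in [DRY, §2.1]. Some positive threshold is needed for general slopes, since $\delta\ge\frac18$ at $\mu=\frac12$ by [Li19, Theorem 1.1].

**Attractor charges on the quintic.** The classical central charge is only an approximation near the large volume limit. The exact one is given by the period vector $\Omega$ of the mirror family, a multivalued $K_{\mathbb C}$-valued function on the stringy Kähler moduli space
$$\mathcal M_K=\big[\{\psi\in\mathbb C\mid\psi^5\ne1\}/\mu_5\big].$$
We recall it in Section 2. Its monodromy group $\mathrm{Mon}\subset GL(K)$ is generated by $\otimes\,\mathcal O_X(1)$ and the spherical twist at $\mathcal O_X$. We call the elements of the orbit $\mathrm{Mon}\cdot\mathrm{ch}(\mathcal O_X)$ *conifold classes*.

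A nonzero $v\in K$ is an *attractor charge* if $v=\mathrm{Re}(C\Omega)$ for some $C\in\mathbb C$ and some branch of $\Omega$ at some point of $\mathcal M_K$. This is the attractor equation $v\in H^{3,0}\oplus H^{0,3}$ on the mirror [DRY, §3].

We say that $v$ is *represented* if a nonzero rational multiple of $v$ is the Chern character of a slope stable vector bundle or of a Gieseker stable torsion sheaf.

**Theorem 1.2** (Theorem 3.4). *The monodromy orbit of every attractor charge contains a represented class.*

The attractor point may lie anywhere, including the Gepner point and the neighbourhood of the conifold point. The conclusion also holds for many charges with no attractor point.

**Theorem 1.3** (Theorem 3.6). *For every nonzero $v\in K$, the orbit $\mathrm{Mon}\cdot v$ contains either*

*(a) a represented class; or*

*(b) a class $w$ of nonzero rank with $\chi(w)=0$ and $\delta(w)<\frac5{12}$.*

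*In particular, (a) holds when $v$ has nonzero Euler pairing with every conifold class. The classes satisfying (a) are dense in $K_{\mathbb R}$.*

The group $\mathrm{Mon}$ has infinite index in $Sp_4(\mathbb Z)$ [BT], so this does not follow from transitivity on primitive vectors. The picture differs from that on K3 surfaces, where the monodromy invariant inequality $v^2\ge-2$ constrains all stable objects. The bundles in these theorems are also stable for Bridgeland stability conditions in Li's family (Corollary 3.7).

The results stop short of the full conjectures in two ways. We do not control the multiple, so [DRY, Conjecture 1.1] is not proved in fixed rank. We also obtain stability near a large volume limit, and do not prove stability at the attractor point itself.

### 1.1. Organisation and approach

The statements depend on each other as follows:
$$\text{Proposition 4.3}\ \overset{①}{\Longrightarrow}\ \text{Theorem 5.3}\ \overset{②}{\Longrightarrow}\ \text{Theorems 3.4 and 3.6}.$$

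Proposition 4.3 gives a stable bundle with $\delta<\frac5{12}$ at every rational slope. We expand the slope, in the manner of an Egyptian fraction, as a finite sum of slopes of syzygy bundles, and take their tensor product. The stability of the factors follows from Green's vanishing theorem, by the method of Coandă [Coa]; see also [JR]. The relevance of tensor products to this problem is pointed out in [DRY, §2].

In ① we adjust $\mathrm{ch}_2$ and $\mathrm{ch}_3$ by tensoring with bundles of slope zero. These are obtained from a trivial bundle by two elementary transformations, a variant of Maruyama's construction [Mar].

Step ② rests on the fact that the Gepner monodromy has odd order. We record the five ranks along a Gepner orbit, and use that five signs cannot alternate around a cycle.

Section 2 fixes notation and collects lemmas. Section 3 proves Theorems 1.2 and 1.3, assuming Theorem 5.3. Sections 4 and 5 contain the constructions and do not depend on Section 3.

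## 2. Background: Chern characters, monodromy and periods

### 2.1. Notations and conventions

For $v=r+cH+eH^2+fH^3$, write $v^\vee=r-cH+eH^2-fH^3$. By Riemann–Roch, $\chi(v)=5f+\frac{25}6c$. The Euler pairing $\chi(v,w)=\chi(v^\vee w)$ is skew-symmetric. The Hilbert polynomial of $v$ is
$$P_v(k)=\chi(e^{kH}v)=\chi(v)+5ek+\tfrac52ck^2+\tfrac56r(k^3+5k).\tag{1}$$

For $r\ne0$, define $\kappa(v)$ by
$$\log(v/r)=\mu(v)H-\delta(v)H^2+\kappa(v)H^3.$$
The functions $\mu,\delta,\kappa$ are additive under products, and they determine $v$ up to scale. We apply them, as well as $c$, to sheaves through the Chern character. For vector bundles, stable means slope stable.

We also use the quadratic form
$$q(v)=c^2-2re-r^2=-\tfrac15\chi(v,e^Hv).$$
It is invariant under multiplication by $e^{\beta H}$ for $\beta\in\mathbb R$. If $q(v)>0$, then $r=0$ or $\delta(v)>\frac12$.

The group $\mathrm{Mon}$ is generated by the isometries
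$$L(v)=e^Hv,\qquad T(v)=v-\chi(v)\cdot1.$$
It preserves the lattice $\mathrm{ch}\,K_0(X)$. Let $\Phi=TL$, let $r_j(v)$ be the rank of $\Phi^jv$, and let $\zeta=e^{2\pi i/5}$.

Put $A(s)=\Gamma(1+5s)/\Gamma(1+s)^5$, $\rho=H/2\pi i$ and $z=(5\psi)^{-5}$. The period vector [COGP, Hos] is the analytic continuation of
$$\Omega=\sum_{d\ge0}A(d+\rho)\,z^{d+\rho},\qquad |z|\le5^{-5},\tag{2}$$
and the central charge is $\chi(\Omega,-)$. At $\psi=0$ we replace $\Omega$ by $\psi^{-1}\Omega$. Some authors use $\Omega^\vee$ instead. This makes no difference below, because duality normalises $\mathrm{Mon}$ and preserves $r$ and $\delta$.

### 2.2. Recollection of lemmas

**Lemma 2.1** ([HL, Theorem 3.2.11]). *A tensor product of stable vector bundles is a direct sum of stable vector bundles of the same slope.*

**Lemma 2.2** ([Gre, Theorem 3.a.1], [Coa, Lemma 1.2]). *Let $V\subset H^0(\mathcal O_X(k))$ be base point free, and let $M=\ker(V\otimes\mathcal O_X\to\mathcal O_X(k))$. Then $H^0((\bigwedge^pM)(a))=0$ whenever $p\ge h^0(\mathcal O_X(a))$.*

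The next two lemmas are the standard description of the Gepner monodromy [COGP, Hor]. We include proofs to fix the normalisations.

**Lemma 2.3.** *For $5\nmid m$, the class $w_m=(1-\zeta^me^H)^{-1}$ satisfies $\Phi w_m=\zeta^{-m}w_m$. Hence $\Phi^5=1$ and $\sum_{j\bmod5}r_j(v)=0$. Moreover, with $P=P_v$,*
$$\begin{aligned}r_1&=r_0-P(1),& r_2&=r_1-P(2)+5P(1),\\ r_{-1}&=r_0+P(0),& r_{-2}&=r_{-1}+P(-1)-5P(0).\end{aligned}\tag{3}$$
*The class $Dv=e^{-H}v^\vee$ satisfies $r_j(Dv)=r_{-j}(v)$.*

*Proof.* Riemann–Roch, in the variable $y=e^H$, gives
$$\chi(w_m)=\operatorname{Res}_{y=1}\frac{(y^5-1)\,dy}{(1-\zeta^my)(y-1)^5\,y}.$$
The only other pole is $y=0$, with residue $1$. So $\chi(w_m)=-1$. Since $e^Hw_m=\zeta^{-m}(w_m-1)$ and $\chi(1)=0$, we get $\Phi w_m=\zeta^{-m}w_m$. Thus $w_1,\dots,w_4$ is an eigenbasis of $K_{\mathbb C}$.

The formulas (3) follow from $\Phi v=e^Hv-P(1)$ and $\Phi^{-1}v=e^{-H}(v+P(0))$. The last claim follows from (3) and $P_{Dv}(k)=-P_v(1-k)$. ∎

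**Lemma 2.4.** *The continuation of (2) through the region $-2\pi<\arg z<0$ is*
$$\Omega=\frac{2\pi i}5\sum_{m\ge1,\ 5\nmid m}a_m\psi^mw_m,\qquad a_m=\frac{(-5)^m}{(m-1)!\,\Gamma(1-\frac m5)^5},\qquad|\psi|\le1.\tag{4}$$
*Every branch of $\Omega$ at every point of $\mathcal M_K$ is a $\mathrm{Mon}$-translate of (2) or of (4).*

*Proof.* By Stirling's formula, the integral
$$-\int_{-\frac1{10}-i\infty}^{-\frac1{10}+i\infty}\frac{A(s)z^s\,ds}{1-e^{-2\pi is}e^H}$$
converges for $-2\pi<\arg z<0$. For $|z|<5^{-5}$, closing the contour to the right gives (2). For $|z|>5^{-5}$ we close it to the left. The negative integers do not contribute, because $A$ vanishes there to order four and $H^4=0$. The poles $s=-m/5$ with $5\nmid m$ give (4). The coefficient estimates in Section 3 show that both series converge absolutely on $|\psi|=1$.

The monodromies around $z=0$ and $z=\infty$ are therefore $L$ and $\Phi^{\pm1}$. These two loops generate $\pi_1(\mathbb C\setminus\{0,5^{-5}\})$. ∎

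## 3. Proof for the main results

In this section we assume Theorem 5.3. We first deal with classes of rank zero.

**Proposition 3.1.** *Every nonzero $v\in K$ with $r=0$ is represented. Consequently, every $v\in K$ with $q(v)>0$ is represented.*

*Proof.* We may change the sign of $v$. If $c=e=0$, take a skyscraper sheaf. If $c=0$ and $e>0$, take $N$ sufficiently divisible and a smooth complete intersection curve of class $NeH^2$. A line bundle on it with Euler characteristic $N\chi(v)$ has Chern character $Nv$.

Suppose $c>0$. Let $k=\lceil e/c\rceil$ and let $N$ be large and divisible. Put
$$n=Nc,\qquad m=nk-Ne,\qquad t=k+\tfrac n2,$$
so that $0\le m<n$. Let $C\subset X$ be a complete intersection of type $(1,m)$, empty if $m=0$. The system $|I_C(n)|$ has no fixed divisor and embeds $X\setminus C$, so its general member $S$ is integral. We have
$$\mathrm{ch}\,I_{C/S}(t)=NcH+NeH^2+\big(\tfrac{n^3}{24}+O(n^2)\big)H^3.$$
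Hence $\chi(I_{C/S}(t))-N\chi(v)$ is a positive integer. Imposing vanishing at that many general points of $S$ gives a sheaf with Chern character $Nv$. It is torsion free of rank one on $S$, so it is stable.

The last statement follows from the first together with Theorem 5.3. ∎

We now estimate $q$ on attractor charges, separately in the two regions.

**Lemma 3.2.** *Let $\Omega$ be given by (2) with $0<|z|\le5^{-5}$. Then $q(\mathrm{Re}(C\Omega))>0$ for every $C\ne0$.*

*Proof.* Put $b_d=5^{-5d}A(d)$. Then $b_1=\frac{24}{625}$ and
$$\frac{b_{d+1}}{b_d}=\prod_{i=1}^4\frac{d+i/5}{d+1}\le\Big(\frac{d+1/2}{d+1}\Big)^4\le\Big(\frac{d+1}{d+2}\Big)^2.$$
So $\sum_{d\ge1}b_d\le4b_1(\frac{\pi^2}6-1)<0.1$.

Let $h=A'/A$. Gauss's multiplication formula gives
$$h'(s)=\sum_{i=1}^4\sum_{n\ge0}\Big((s+n+\tfrac i5)^{-2}-(s+n+1)^{-2}\Big).$$
On $[0,\infty)$ the function $h'$ is thus positive and decreasing, with $h'(0)=10\pi^2/3$. The function $h$ increases from $0$ to $5\log5$.

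We may discard the real factor $e^{(\arg z)H/2\pi}$ of $\Omega$. Modulo $H^3$, what remains is
$$\sum_{d\ge0}A(d)z^d\Big(1+iy_dH-\big(\tfrac12y_d^2+\eta_d\big)H^2\Big),\qquad y_d=\frac{-\log|z|-h(d)}{2\pi},\quad\eta_d=\frac{h'(d)}{8\pi^2}.$$
Put $y=y_0$. Then $0\le y_d\le y$ and $0\le\eta_d\le\eta_0=\frac5{12}$, and $y^2\ge(5\log5/2\pi)^2>1.6$.

We may take $C=e^{i\theta}$. Let $r,c,e$ be the first three coefficients of the real part, and put $w=c/y$ and $u=-2e/(y^2+\frac56)$. Separating the term $d=0$ gives
$$|r-\cos\theta|<0.1,\qquad|u-\cos\theta|<0.1,\qquad|w+\sin\theta|<0.1.$$
Hence $w^2+ru\ge1-0.2\sqrt2-0.01>0.7$, and
$$q=y^2(w^2+ru)-\tfrac16r^2+\tfrac56r(u-r)>1.12-0.21-0.19>0.\qquad∎$$

**Lemma 3.3.** *Let $\Omega$ be given by (4) with $|\psi|\le1$, and let $v=\mathrm{Re}(C\psi^{-1}\Omega)$ with $C\neq0$. Then $q(\Phi^jv)>0$ for some $j$.*

*Proof.* The quadratic form $B(v)=-\chi(v,\Phi v)$ is $\Phi$-invariant. Since $\Phi v=e^Hv-P_v(1)$, we have $5q(v)=B(v)+P_v(0)P_v(1)$. By (3),
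$$5q(\Phi^jv)=B(v)+(r_{j-1}-r_j)(r_j-r_{j+1}).\tag{5}$$
The five differences $r_j-r_{j+1}$ cannot alternate in sign around the cycle. So the last product is non-negative for some $j$, and it is enough to prove $B(v)>0$.

Let $u_m=(1-\zeta^m)w_m$. This class has rank one, and $\bar u_m=u_{5-m}$. Every real class has the form $\mathrm{Re}(x_1u_1+x_2u_2)$, and $\Phi$-invariance forces $B=\lambda_1|x_1|^2+\lambda_2|x_2|^2$.

To find $\lambda_m$, evaluate on $\mathrm{Re}\,u_m$ and put $t=\cos\frac{2\pi m}5$. This class has $r=1$, $c=-\frac12$ and $r_{\pm1}=t$. By (1) and (3), $5e+\frac{15}4=2-2t$, so $5q=4t-\frac14$. Using (5) and $4t^2+2t=1$, we get
$$\lambda_m=4t-\tfrac14+(1-t)^2=1+\tfrac32t.$$
Thus $\lambda_1>1.46$ and $\lambda_2>-0.22$. It remains to show that $|x_2|<2|x_1|$ for our class $v$.

Write $\psi^{-1}\Omega=\sum_{m=1}^4G_m(\psi)u_m$. The first term of $G_m$ has modulus $g_m|\psi|^{m-1}$, where
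$$g_m=\frac{5^{m-1}\,\Gamma(m/5)}{(m-1)!\,\Gamma(1-m/5)^4}.$$
The values $\Gamma(m/5)\approx4.5908,\ 2.2182,\ 1.4892,\ 1.1642$ for $m=1,\dots,4$ give
$$g_1>2.49,\qquad g_2<2.26,\qquad g_3<0.77,\qquad g_4<0.06.$$
For all $m$ prime to $5$,
$$\frac{a_{m+5}}{a_m}=\frac{m^4}{(m+1)(m+2)(m+3)(m+4)}\le\frac{m^2}{(m+5)^2}.$$
So the remaining terms of $G_m$ contribute at most $g_m\sum_{n\ge1}m^2/(5n)^2<g_mm^2/15$. Therefore
$$|G_1|>2.32,\qquad|G_2|<2.87,\qquad|G_3|<1.24,\qquad|G_4|<0.13.$$
As $x_1=CG_1+\overline{CG_4}$ and $x_2=CG_2+\overline{CG_3}$, we obtain $|x_1|>2.19|C|$ and $|x_2|<4.11|C|$. ∎

**Theorem 3.4.** *The monodromy orbit of every attractor charge contains a represented class. If $v=\mathrm{Re}(C\Omega)$ with $\Omega$ given by (2), then $v$ itself is represented.*

*Proof.* By Lemma 2.4, we may assume that $\Omega$ is given by (2) or (4). Now apply Lemma 3.2 or Lemma 3.3, followed by Proposition 3.1. ∎

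For general charges we replace the period estimates by a descent on the rank.

**Lemma 3.5.** *Suppose that all five classes $\Phi^jv$ have nonzero rank and $\delta<\frac5{12}$. If $r_i$ and $r_{i+1}$ have the same sign, then the other three ranks have absolute value greater than $\min(|r_i|,|r_{i+1}|)$.*

*Proof.* After applying a power of $\Phi$, possibly the map $D$, and a rescaling, we may assume that the pair is $r_{-1}\ge r_0=1$. Then $\chi:=\chi(v)\ge0$ by (3). The hypothesis gives $e>\frac{c^2}2-\frac5{12}$, so
$$5e\pm\tfrac52c>\tfrac52(c^2\pm c)-\tfrac{25}{12}\ge-\tfrac{65}{24}>-3.$$
By (1), (3) and $\sum r_j=0$,
$$\begin{aligned}r_1&=-4-\chi-5e-\tfrac52c<-1,\\ r_{-2}&=-4-3\chi-5e+\tfrac52c<-1,\\ r_2&=6+3\chi+10e>1.\end{aligned}\qquad∎$$

**Theorem 3.6.** *For every nonzero $v\in K$, the orbit $\mathrm{Mon}\cdot v$ contains a represented class, or a class $w$ of nonzero rank with $\chi(w)=0$ and $\delta(w)<\frac5{12}$. The first alternative holds on a dense subset of $K_{\mathbb R}$.*

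*Proof.* Suppose that neither alternative holds. By Proposition 3.1 and Theorem 5.3, every class in the orbit has nonzero rank and $\delta<\frac5{12}$. Every such class then has $\chi\ne0$ as well.

The orbit lies in a lattice, so it contains a class $w$ whose rank has minimal absolute value. Rescale the orbit so that $w$ has rank one. The cubic $P_w$ has positive leading coefficient and no integer root. After applying a power of $L$, we have $P_w(0)<0<P_w(1)$. By (3), $r_{\pm1}(w)<1$, and minimality gives $r_{\pm1}(w)\le-1$.

Two cyclically adjacent ranks $r_i(w)$ and $r_{i+1}(w)$ must have the same sign. Neither of them is $r_0(w)$, whose neighbours are negative. Lemma 3.5 then gives $1>\min(|r_i|,|r_{i+1}|)$, which contradicts minimality.

For the density, let $\Lambda=\mathbb Z[e^{\pm H}]\subset K$ and let $p$ be the class of a point. The coset $p+\Lambda$ is $\mathrm{Mon}$-invariant, and $\chi\equiv1\pmod5$ on it by (1). So the first alternative holds for all nonzero rational multiples of its elements. These are dense, since $\Lambda$ has rank four. ∎

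Let $\sigma^{a,b}_{\alpha,\beta}$ be the stability conditions of [Li19, Theorem 1.3]. They are defined, in particular, when $\alpha>\frac12$ and $a>\frac{\alpha^2}6+\frac12|b|\alpha$. We denote their hearts by $\mathcal A^{\alpha,\beta}$.

**Corollary 3.7.** *Suppose that $\mathrm{Mon}\cdot v$ contains a represented class of nonzero rank. Then a nonzero multiple of $v$ is the class of an object that is stable for $\Psi\cdot\sigma^{a,b}_{\alpha,\beta}$, for some parameters and some $\Psi$ in the group generated by $\otimes\,\mathcal O_X(1)$ and the spherical twist at $\mathcal O_X$.*

*Proof.* It is enough to show that a stable bundle $E$ is stable for some $\sigma^{a,b}_{\alpha,\beta}$. For fixed $\beta<\mu(E)$, the bundle is tilt stable when $\alpha\gg0$ [BMS, Lemma 2.7]. By the nested wall theorem [BMS, Lemma 4.3], it is tilt stable along all its sufficiently large numerical walls.

At the top of such a wall the tilt slope of $E$ vanishes. We may choose this point with $\beta$ and $\alpha^2$ rational and $\alpha>\frac12$. Since $\mathrm{Ext}^1(\mathcal O_x,E)=0$ for all $x\in X$, the object $E[1]$ has no nonzero proper subobject in $\mathcal A^{\alpha,\beta}$ [MP, Lemma 2.3]. So it is stable. ∎

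## 4. Stable bundles with small discriminant

For $\mu\in\mathbb Q$, let $\delta_{\min}(\mu)\in[0,\infty]$ be the infimum of $\delta$ over stable vector bundles of slope $\mu$. This function is even, $1$-periodic, and zero on $\mathbb Z$. For a direct sum of bundles of equal slope, $\delta$ is a weighted average over the summands. So Lemma 2.1 gives
$$\delta_{\min}(\mu+\mu')\le\delta_{\min}(\mu)+\delta_{\min}(\mu').\tag{6}$$

Put $s_0=0$ and, for $k\ge1$,
$$s_k=\frac{h^0(\mathcal O_X(k))-1}k=\frac56(k^2+5)-\frac1k.$$
This sequence is increasing, and $s_1,\dots,s_4$ are $4,\ 7,\ \frac{34}3,\ \frac{69}4$.

**Lemma 4.1.** *Let $k\ge1$ and $R\ge3$ be integers with $s_{k-1}<R/k\le s_k$. There is a stable bundle with Chern character $R+1-e^{-kH}$. It has $\mu=k/R$ and $\delta=\frac12\mu(k+\mu)$.*

*Proof.* We have $4\le R+1\le h^0(\mathcal O_X(k))$. So a general subspace $V\subset H^0(\mathcal O_X(k))$ of dimension $R+1$ is base point free. Let $M$ be as in Lemma 2.2.

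Suppose that $M$ has a subsheaf of rank $p$, with $0<p<R$, and of slope at least $-k/R$. Its determinant is $\mathcal O_X(-a)$ with $a\le pk/R<k$, and $H^0((\bigwedge^pM)(a))\neq0$. If $a\le0$, then $p\ge h^0(\mathcal O_X(a))$. If $a\ge1$, then
$$p\ge aR/k>as_a=h^0(\mathcal O_X(a))-1.$$
Both cases contradict Lemma 2.2. So $M^\vee$ is the required bundle. ∎

**Lemma 4.2.** *For rational $\mu\in[0,\frac1{12}]$, we have $\delta_{\min}(\mu)<\frac7{36}$.*

*Proof.* Assume $\mu>0$. Define $k$ by $s_{k-1}<1/\mu\le s_k$, and put
$$R=\lceil k/\mu\rceil,\qquad\mu'=\mu-k/R.$$
Since $ks_k$ is an integer, Lemma 4.1 applies to $(k,R)$. By (6),
$$\delta_{\min}(\mu)\le\frac k{2R}\Big(k+\frac kR\Big)+\delta_{\min}(\mu'),\qquad0\le\mu'<\frac\mu R\le\frac{\mu^2}k.\tag{7}$$
If $\mu=a/b$ in lowest terms, then $\mu'=(aR-kb)/bR$ has numerator less than $a$. So we can argue by induction on the numerator.

We first claim that
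$$\delta_{\min}(\mu)\le\tfrac23\sqrt\mu\qquad\text{for }0\le\mu\le\tfrac1{49}.\tag{8}$$
For $\mu>0$ in this range, $k\ge8$. From $\frac56(k-1)^2<s_{k-1}<1/\mu$ we get $k<1+1.1/\sqrt\mu$. By (7) and induction,
$$\frac{\delta_{\min}(\mu)}{\sqrt\mu}\le0.55+\frac{\sqrt\mu\,(1+\mu)}2+\frac23\sqrt{\frac\mu8}<0.55+0.073+0.034<\frac23.$$
This proves (8), and with it the lemma for $\mu\le\frac1{49}$.

Now let $\frac1{49}<\mu\le\frac1{12}$, so that $4\le k\le8$. Then $\mu'<\frac1{576}$, and (8) gives $\delta_{\min}(\mu')<\frac1{36}$. There are three cases.

- When $5\le k\le8$, we have $k\mu<k/s_{k-1}\le\frac{20}{69}$. The first term in (7) is less than $\frac12(\frac{20}{69}+\frac1{144})<\frac16$.
- When $k=4$ and $R\ge49$, the first term in (7) is at most $\frac{400}{2401}<\frac16$.
- When $k=4$ and $R=48$, we have $\mu=\frac1{12}$ and $\mu'=0$, so $\delta_{\min}(\mu)\le\frac{49}{288}$.

In each case $\delta_{\min}(\mu)<\frac7{36}$. ∎

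**Proposition 4.3.** *For every $\mu\in\mathbb Q$, there is a stable vector bundle on $X$ with slope $\mu$ and $\delta<\frac5{12}$.*

*Proof.* Apply Lemma 4.1 with $(k,R)=(2,14)$, $(1,4)$ and $(1,3)$. The second exterior power of the bundle of rank four is polystable by Lemma 2.1, and has Chern character $6+3H-\frac12H^2+\cdots$. We obtain the following bounds.

| $\mu$ | $0$ | $1/7$ | $1/4$ | $1/3$ | $1/2$ |
|---|---|---|---|---|---|
| $\delta_{\min}(\mu)\le$ | $0$ | $15/98$ | $5/32$ | $2/9$ | $5/24$ |

All of these are at most $\frac29$. We may assume $\mu\in[0,\frac12]$, and then $\mu$ is within $\frac1{12}$ of a slope in the table. By (6) and Lemma 4.2,
$$\delta_{\min}(\mu)<\tfrac29+\tfrac7{36}=\tfrac5{12}.\qquad∎$$

## 5. Stable bundles with prescribed third Chern character

It remains to raise $\delta$ by a prescribed amount, however small, while changing $\kappa$ at will.

Fix a rational number $\varepsilon>0$ and an odd positive integer $j$. Let $N$ be a large integer such that $\varepsilon N$ is an even integer. Define integers $k<l$ by
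$$l-k=j,\qquad k+l-1=\varepsilon N.$$
Fix distinct smooth hyperplane sections $S=\{x=0\}$ and $S'$ of $X$. The numbers $h^0(\mathcal O_S(k))$ and $h^0(\mathcal O_{S'}(l-1))$ grow quadratically in $N$. So we may assume that both are at least $N$, and that $N>5$.

Choose a general $N$-dimensional subspace $U\subset H^0(\mathcal O_X(k))$. It is base point free and injects into $H^0(\mathcal O_S(k))$. Define a vector bundle $G_1$ by
$$0\to G_1\to U\otimes\mathcal O_X\to\mathcal O_S(k)\to0.\tag{9}$$
Then $H^0(G_1)=0$, and $G_1$ contains $U\otimes\mathcal O_X(-S)$.

Let $u_1,\dots,u_N$ be a basis of $U$, and let $e_1,\dots,e_N$ be the corresponding frame of $U\otimes\mathcal O_X$. On the open set $u_a\ne0$, the bundle $G_1$ is generated by $xe_a$ and the elements $u_ae_b-u_be_a$. Hence $G_1(l)$ is globally generated.

A general section $s$ of $G_1(l)|_{S'}$ has the following two properties.

1. It vanishes nowhere, since $N>\dim S'$.
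2. Its image in $U\otimes H^0(\mathcal O_{S'}(l))$ has $N$ linearly independent components. This condition is open, and it holds for $x\sum t_ae_a$ with linearly independent $t_a\in H^0(\mathcal O_{S'}(l-1))$.

Let $G\subset G_1(S')$ be the preimage of the line subbundle of $G_1(S')|_{S'}$ spanned by $s$. It is a vector bundle, and there is an exact sequence
$$0\to G_1\to G\to\mathcal O_{S'}(1-l)\to0.\tag{10}$$
From (9) and (10),
$$\mathrm{ch}(G)=N-(k+l-1)H^2+\tfrac12(l-k)(k+l-1)H^3.$$
Thus $\mu(G)=0$, $\delta(G)=\varepsilon$ and $\kappa(G)=\frac12j\varepsilon$.

**Proposition 5.1.** *The bundle $G$ is stable.*

*Proof.* Suppose that $F\subset G$ is saturated of rank $p$, with $0<p<N$ and $c(F)\ge0$. Let $F_1=F\cap G_1$, and let $\tilde F$ be the saturation of $F_1$ in $U\otimes\mathcal O_X$. Then $F_1=\tilde F\cap G_1$, so
$$F/F_1\subset\mathcal O_{S'}(1-l),\qquad\tilde F/F_1\subset\mathcal O_S(k).$$
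Each of these quotients is zero or has $c=1$. Hence $-1\le c(F_1)\le c(\tilde F)\le0$.

We claim that $c(F_1)=-1$, and that $\tilde F\subset W'\otimes\mathcal O_X$ for a proper subspace $W'\subset U$. Consider the rational map $X\dashrightarrow\mathrm{Gr}(p,U)$ defined by $\tilde F$. Its Plücker coordinates are forms of degree $-c(\tilde F)$.

When $c(\tilde F)=0$, the map is constant, so $\tilde F=W'\otimes\mathcal O_X$ with $\dim W'=p$. Since $H^0(G_1)=0$, we have $F_1\ne\tilde F$, and the claim follows.

When $c(\tilde F)=-1$, we have $F_1=\tilde F$. The Plücker coordinates define a linear map $\mathbb C^5\to\bigwedge^pU$. As $X$ lies on no quadric, the Plücker relations hold on its whole image. (The same observation is used in [MSW, Appendix E].)

The $p$-planes parametrised by a linear subspace of a Grassmannian either contain a common $(p-1)$-plane or lie in a common $(p+1)$-plane. In both cases we find subspaces $W\subset W'\subset U$ with
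$$W\otimes\mathcal O_X\subset\tilde F\subset W'\otimes\mathcal O_X,\qquad\dim W'/W\le5.$$
Since $H^0(G_1)=0$, we have $W=0$. So $\dim W'\le5<N$, which proves the claim.

Now $c(F)>c(F_1)$, so $F\ne F_1$. By the definition of $G$, the section $s$ then lies in $F_1(l)|_{S'}$ at the generic point of $S'$. Its image therefore takes values in $W'$, which contradicts the second property of $s$. ∎

**Lemma 5.2.** *Let $E$ be a stable vector bundle. If $N$ is large enough in terms of $E$, $\varepsilon$ and $j$, then $E\otimes G$ and $E\otimes G^\vee$ are stable.*

*Proof.* By Lemma 2.1, it is enough to show that these bundles are simple. Write $\mathcal End(E)=\mathcal O_X\oplus\mathcal W$, where $H^0(\mathcal W)=0$. Both endomorphism spaces equal $\mathbb C\oplus\mathrm{Hom}(G,G\otimes\mathcal W)$. For large $N$,
$$H^0(\mathcal W(2-l)|_{S'})=0,\qquad H^0(\mathcal W(1-k)|_S)=0.$$

Let $\varphi\colon G\to G\otimes\mathcal W$. By the first vanishing, the induced map $G_1\to\mathcal W(1-l)|_{S'}$ is zero on $U\otimes\mathcal O_X(-S)$. This subsheaf agrees with $G_1$ at the generic point of $S'$, so the induced map is zero. Hence
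$$\varphi(G_1)\subset G_1\otimes\mathcal W\subset U\otimes\mathcal W.$$
By the second vanishing, $\mathrm{Ext}^1(\mathcal O_S(k),\mathcal W)=0$. Then (9) gives $\mathrm{Hom}(G_1,\mathcal W)=0$. So $\varphi$ vanishes on $G_1$, and therefore on $G$. ∎

**Theorem 5.3.** *Let $v\in K$ satisfy $r>0$ and $\delta(v)>\delta_{\min}(\mu(v))$. For every sufficiently divisible positive integer $n$, the class $nv$ is the Chern character of a stable vector bundle. The hypothesis on $\delta(v)$ holds when $\delta(v)\ge\frac5{12}$, and also when $\mu(v)\in\mathbb Z$ and $\delta(v)>0$.*

*Proof.* The last sentence follows from Proposition 4.3 and the vanishing of $\delta_{\min}$ on $\mathbb Z$.

Choose a stable bundle $E$ with $\mu(E)=\mu(v)$ and $\delta(E)<\delta(v)$. For a large odd integer $j$, both of the rational numbers
$$\varepsilon_\pm=\frac{\delta(v)-\delta(E)}2\pm\frac{\kappa(v)-\kappa(E)}j$$
are positive. Let $G_\pm$ be the bundles constructed above from $(\varepsilon_\pm,j)$, with ranks $N_\pm$.

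By Lemma 5.2, we can fix $N_+$ so that $E\otimes G_+$ is stable. By the same lemma,
$$E'=E\otimes G_+\otimes G_-^\vee$$
is stable for all large $N_-$ with $\varepsilon_-N_-\in2\mathbb Z$. By additivity,
$$\begin{aligned}\mu(E')&=\mu(v),\\ \delta(E')&=\delta(E)+\varepsilon_++\varepsilon_-=\delta(v),\\ \kappa(E')&=\kappa(E)+\tfrac j2(\varepsilon_+-\varepsilon_-)=\kappa(v).\end{aligned}$$
Hence $\mathrm{ch}(E')=\frac{\mathrm{rk}(E)N_+N_-}{r}\,v$. Every sufficiently divisible $n$ arises from a suitable $N_-$. ∎

**Remark 5.4** (Other Calabi–Yau threefolds). The construction in this section uses only that $\mathrm{Pic}(X)=\mathbb ZH$ and that $X\subset\mathbf P^4$ is a hypersurface lying on no quadric. Two other ingredients are particular to the quintic. The syzygy bundles of Section 4 have discriminant small enough compared with $c_2(X)/24$, and the monodromy $\Phi$ has order five. An extension to other Calabi–Yau threefolds would need substitutes for both. We also do not know which of the orbits in Theorem 1.3(b) contain a represented class.
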